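\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathsf G}
\newcommand{\ii}{\mathbf i}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}

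\begin{document}

\title[Chevalley involutions and covering groups]{Fundamental Chevalley involutions and conjugacy classes in real covering groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Sun proved that a fundamental Chevalley involution of a connected reductive algebraic group over $\R$ takes every real point to a conjugate of its inverse. We determine which reductive Lie groups of inner type, linear or not, have an automorphism with this property. For the groups of Han and Sun, and for all connected reductive Lie groups, every conjugacy class even contains an element that the involution inverts. For disconnected covering groups there is an obstruction. We compute it, and classify the algebraic groups for which it vanishes on all covers.
\end{abstract}

\maketitle

\section{Introduction}

Call an automorphism $\varphi$ of a group $G$ \emph{dualizing} if $\varphi(g)$ is conjugate to $g^{-1}$ in $G$ for every $g\in G$. In characteristic zero, such automorphisms exist for connected reductive groups over algebraically closed fields \cite[Proposition 2.6]{Lu}, and for general linear, unitary, orthogonal and symplectic groups \cite[Chapitre 4]{MVW}. Over $p$-adic fields they may fail to exist; see D.~Prasad's example in \cite[Example 2]{Ad}, and \cite{LST}. Over $\R$ there is the following theorem. Adams \cite{Ad} constructed the involution and treated semisimple elements, and Han and Sun \cite{HS} treated all elements.

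\begin{theorem}\label{known}
Let $\G$ be a connected reductive linear algebraic group over $\R$. It has an algebraic involution, defined over $\R$, that inverts a fundamental Cartan subgroup. Every such involution is dualizing on $\G(\R)$.
\end{theorem}

The same question arises for covering groups, where it has been studied family by family: see \cite{MVW,TT} for the non-archimedean metaplectic group, and \cite{BJPV,ABPTV} for Kazhdan--Patterson covers of general linear groups. In this paper we answer it for all covers of real reductive groups, and we also strengthen the conclusion of Theorem \ref{known}.

Throughout, $G$ is a Lie group with countably many components whose Lie algebra $\g$ is reductive. We assume that $G$ is of \emph{inner type}, that is, $\Ad(G)\subset\Int(\g_\C)$. This includes the groups $\G(\R)$ and their central covers, all connected Lie groups with reductive Lie algebra, and all groups of Harish-Chandra's class. Automorphisms of $G$ are understood to be continuous. We write $G^\circ$ for the identity component, and $\Ad_x$ for conjugation by $x$ on both $G$ and $\g$.

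\begin{defi}
A Cartan subalgebra of $\g$ is \emph{fundamental} if its intersection with $[\g,\g]$ is a maximally compact Cartan subalgebra of $[\g,\g]$. A \emph{fundamental Chevalley involution} of $\g$ is an automorphism that equals $-1$ on some fundamental Cartan subalgebra.
\end{defi}

These automorphisms form one $\Int(\g)$-conjugacy class (Lemma \ref{adams}). Fix one of them, $C$. For $\g$ the Lie algebra of $\G$, Han and Sun showed that $C(X)$ and $-X$ are always $\G(\R)$-conjugate. We need the following stronger statement.

\begin{theorem}\label{lie}
Every $\Int(\g)$-orbit in $\g$ contains an element $X$ with $C(X)=-X$.
\end{theorem}

Our criterion for $G$ involves a single Cartan subgroup, whose construction is justified in Sections 2 and 4. Choose a Cartan decomposition $\g=\fk\oplus\p$ stable under $C$, with the center of $\g$ placed in $\p$, and a Cartan subalgebra $\ft$ of $\fk$ such that $C=-1$ on the centralizer of $\ft$ in $\g$. Put $\ii=\sqrt{-1}$, and let $\rho\in\ft$ be $\ii$ times the sum of a system of positive coroots of $(\fk_\C,\ft_\C)$. The centralizer of $\rho$ in $\g$ has the form
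\[
\fl=\fc\oplus\s_1\oplus\dots\oplus\s_r,\qquad \fc\text{ the center of }\fl,\quad \s_i\cong\mathfrak{sl}_2(\R).
\]
Each $\s_i\cap\p$ contains a unique line $\fa_i$ on which $C=-1$. Let $D$ be the centralizer in $G$ of the Cartan subalgebra
\[
\fd=\fc\oplus\fa_1\oplus\dots\oplus\fa_r.
\]
For $x\in D$, let $I(x)$ be the set of $i\in\{1,\dots,r\}$ such that $x$ acts by negative scalars on the two root spaces of $\fd$ in $\s_i$.

\begin{theorem}\label{main}
The group $G$ has a dualizing automorphism if and only if $D$ has an automorphism $\psi$ such that
\begin{equation}\label{star}
\psi(x)\in\{yx^{-1}y^{-1} : y\in D,\ I(y)\subset I(x)\}\qquad\text{for all }x\in D.
\end{equation}
More precisely, the following hold.
\begin{itemize}
\item[(a)] Each such $\psi$ extends uniquely to an automorphism of $G$ with differential $C$, and this extension is dualizing.
\item[(b)] Every automorphism of $G$ that takes each regular semisimple element to a conjugate of its inverse is the composite of such an extension and an inner automorphism.
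\end{itemize}
\end{theorem}

\begin{coro}\label{strong}
Suppose that $D$ is abelian, as it is when $G$ is connected or $G=\G(\R)$. Then $G$ has an involution $\varphi$ with differential $C$ such that every element of $G$ is $G^\circ$-conjugate to an element $g$ with
\[
\varphi(g)=g^{-1}.
\]
For $G=\G(\R)$, one may take for $\varphi$ any of the involutions in Theorem \ref{known}, with $C$ its differential.
\end{coro}

In particular, the conjugating element $h$ in Theorem \ref{known} can be chosen in $\G(\R)^\circ$ and with $\varphi(h)=h^{-1}$.

By a \emph{cover} of $\G(\R)$ we mean a central extension of Lie groups
\[
1\to A\to G\to\G(\R)\to1
\]
with $A$ discrete. In this case $D/A$ is the group of real points of a maximal torus, and $P=\pi_0(D/A)$ is an elementary abelian $2$-group. The map $I$ factors through $P$, and the commutator of $D$ induces an alternating pairing $b:P\times P\to A$.

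\begin{theorem}\label{cover}
A cover $G$ of $\G(\R)$ has a dualizing automorphism if and only if there is a map $q:P\to A$ such that, for all $x,x'\in P$,
\begin{equation}\label{quad}
q(xx')=q(x)q(x')b(x,x'),\qquad q(x)\in\{b(x,y): y\in P,\ I(y)\subset I(x)\}.
\end{equation}
In this case $G$ has a dualizing involution $\varphi$ with differential $C$ that inverts $A$, and every element of $G$ is inverted by an involution of the form $\Ad_h\circ\varphi$, $h\in G$.
\end{theorem}

One might hope that this criterion is always met. It is not, and we can say exactly for which $\G$ it is. Write the adjoint group of $\G$ as a product $\prod_j\G_j$ of $\R$-simple groups, and let $J$ be the image of $\G(\R)$ in $\prod_j\pi_0(\G_j(\R))$. Consider the condition
\begin{equation}\label{J}
J=\langle a,a'\rangle\text{ for some $a,a'$ such that, for each $j$, $a_j=1$ or $a'_j=1$.}
\end{equation}

\begin{theorem}\label{class}
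Let $\G$ be a connected reductive linear algebraic group over $\R$.
\begin{itemize}
\item[(a)] If \eqref{J} holds, then every cover of $\G(\R)$ with cyclic kernel has a dualizing involution. If \eqref{J} fails, then some double cover has no dualizing automorphism.
\item[(b)] Every finite cover of $\G(\R)$ has a dualizing automorphism if and only if \eqref{J} holds and $\G(\R)$ has at most four connected components.
\end{itemize}
\end{theorem}

Thus Theorem \ref{known} extends to all finite covers when $\G(\R)$ has at most two components, as do $\GL_n(\R)$, $\mathrm{GSp}_{2n}(\R)$ and $\mathrm{SO}(p,q)$. It fails for a double cover of the split adjoint group of type $D_{2n}$, $n\geq2$. It also fails for the double cover of $\GL_2(\R)^3$ given, in terms of the Hilbert symbol, by the cocycle
\[
(g,g')\longmapsto\prod_{1\leq i<j\leq3}(\det g_i,\det g'_j)_\R .
\]
If $G$ is of Harish-Chandra's class, then a dualizing automorphism takes every irreducible admissible representation to its contragredient, up to infinitesimal equivalence. This follows from the regularity of characters, as in \cite{Ad}. Groups that are not of inner type are not treated here.

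Several ingredients come from earlier work. For simply connected semisimple groups, the involution and its effect on representations go back to Vogan \cite[Chapter I, Section 7]{BW}. The induction by Cayley transforms in Section 2 is that of Adams, and the passage to centralizers follows Han and Sun. For nilpotent orbits of complex Lie algebras, Theorem \ref{lie} is due to Antonyan \cite{An}. For classical groups, Corollary \ref{strong} is close to the factorization theorems of \cite{MVW,RV}. The normalization of $\mathfrak{sl}_2$-triples in Section 3 follows Sekiguchi \cite{Se}, and subalgebras like $\fl$ are familiar from \cite{KZ}.

\section{Semisimple elements}

This section and the next concern only the Lie algebra $\g$. Cartan involutions of $[\g,\g]$ are extended to $\g$ by $-1$ on the center. We begin with the results of Adams, in the form that we use.

\begin{lemma}\label{adams}
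\begin{itemize}
\item[(a)] Fundamental Chevalley involutions of $\g$ exist, are involutive, and are conjugate to each other under $\Int(\g)$.
\item[(b)] The involution $C$ commutes with a Cartan involution $\theta$, and equals $-1$ on a $\theta$-stable fundamental Cartan subalgebra $\h_\varnothing$.
\item[(c)] An automorphism of $\g$ that fixes $\h_\varnothing$ pointwise equals $\exp(\ad Y)$ for some $Y\in\h_\varnothing$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply \cite[Section 3]{Ad} to the adjoint group of $[\g,\g]$. The construction there gives an involution $C_1$ with the properties in (b). Part (c) is \cite[Lemma 3.4]{Ad}, together with the fact, noted in its proof, that a fundamental Cartan subgroup of an adjoint group is connected. By \cite[Proposition 6.61]{Kn}, any fundamental Chevalley involution has an $\Int(\g)$-conjugate that equals $-1$ on $\h_\varnothing$. By (c), this conjugate is
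\[
\exp(\ad Y)\,C_1=\exp(\tfrac12\ad Y)\,C_1\exp(-\tfrac12\ad Y)
\]
for some $Y\in\h_\varnothing$. This gives (a), and hence (b) for $C$.
\end{proof}

Fix such $\theta$ and $\h_\varnothing$. Let $\fk$ and $\p$ be the $+1$ and $-1$ eigenspaces of $\theta$. Then $\ft=\h_\varnothing\cap\fk$ is a Cartan subalgebra of $\fk$, and $\h_\varnothing$ is its centralizer in $\g$. Recall that a $\theta$-stable subalgebra $\m$ of $\g$ is reductive, and that $\theta$ restricts to a Cartan involution of $[\m,\m]$. Hence a $\theta$-stable Cartan subalgebra $\h$ of $\m$ is fundamental in $\m$ if $\h\cap\fk$ is maximal abelian in $\m\cap\fk$.

\begin{lemma}\label{sl2}
Let $\s\cong\mathfrak{sl}_2(\R)$ be a $\theta$-stable subalgebra. An automorphism of $\s$ that equals $-1$ on $\s\cap\fk$ preserves the plane $\s\cap\p$, and has eigenvalues $1$ and $-1$ on it.
\end{lemma}
\begin{proof}
Identify $\s\cap\fk$ with $\mathfrak{so}(2)$. The automorphism group of $\s$ is $\PGL_2(\R)$, and its elements that negate $\mathfrak{so}(2)$ are the classes of the reflections in $\mathrm O(2)$.
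\end{proof}

\begin{lemma}\label{cartan}
For every Cartan subalgebra $\h$ of $\g$, some fundamental Chevalley involution equals $-1$ on $\h$.
\end{lemma}
\begin{proof}
We may assume that $\h$ is $\theta$-stable, and we use induction on $\dim(\h\cap\p)$. If $\h$ has no real root, then it is fundamental \cite[Proposition 6.70]{Kn}, and we are done.

Let $\alpha$ be a real root. The centralizer of $\ker\alpha\subset\h$ is $\ker\alpha\oplus\s$, with $\s\cong\mathfrak{sl}_2(\R)$ stable under $\theta$. We have $\h=\ker\alpha\oplus\fa$ for a line $\fa\subset\s\cap\p$. By induction, some fundamental Chevalley involution $C'$ equals $-1$ on the Cartan subalgebra $\ker\alpha\oplus(\s\cap\fk)$. It preserves $\s$, and by Lemma \ref{sl2} it negates a line in $\s\cap\p$. The group $\exp(\ad(\s\cap\fk))$ fixes $\ker\alpha$ pointwise and is transitive on these lines. Thus a conjugate of $C'$ equals $-1$ on $\h$.
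\end{proof}

\section{Nilpotent elements}

Assume for the moment that $\g$ is semisimple. Extend $\theta$ and $C$ complex linearly to $\g_\C$. Let $\sigma$ be the conjugation of $\g_\C$ with respect to $\g$, and let $K_\C\subset\Int(\g_\C)$ be the connected subgroup with Lie algebra $\fk_\C$.

A \emph{Cayley triple} is an $\mathfrak{sl}_2$-triple $(H,E,F)$ in $\g$ with $\theta E=-F$. The formulas
\[
h=\ii(E-F),\qquad e=\tfrac12(E+F+\ii H),\qquad f=\tfrac12(E+F-\ii H)
\]
give a bijection from the Cayley triples to the $\mathfrak{sl}_2$-triples $(h,e,f)$ with $h\in\fk_\C$, $e,f\in\p_\C$ and $\sigma e=f$. Here $E=\frac12(e+f-\ii h)$. We use the Kostant--Sekiguchi correspondence \cite[Theorems 9.4.1 and 9.5.1]{CM}: every nonzero nilpotent $\Int(\g)$-orbit contains the element $E$ of a Cayley triple, and two such elements $E$ are $\Int(\g)$-conjugate if and only if the corresponding elements $e$ are $K_\C$-conjugate.

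\begin{lemma}\label{nil}
Every nilpotent $\Int(\g)$-orbit contains an element negated by $C$.
\end{lemma}
\begin{proof}
Take a Cayley triple with $E$ in the given orbit, which we may assume to be nonzero. After conjugation by $\exp(\ad\fk)$, we have $E-F\in\ft$. The map $\tau=C\sigma$ is an antilinear involution that commutes with $\theta$ and $\sigma$, and $\tau h=h$. Thus $\tau$ preserves
\[
W=\{v\in\p_\C:[h,v]=2v\}.
\]
By the representation theory of $\mathfrak{sl}_2$, the map $\ad e$ takes the centralizer of $h$ in $\fk_\C$ onto $W$. Hence the orbit of $e$ under the centralizer of $h$ in $K_\C$ is Zariski open in $W$. The $-1$ eigenspace of $\tau$ is a real form of $W$, so it meets this orbit. Replacing $(h,e,f)$ by a $K_\C$-conjugate, we obtain
\begin{equation}\label{tau}
\tau h=h,\qquad \tau e=-e,\qquad \tau f=-f.
\end{equation}
The last equality holds because $h$ and $e$ determine the third member of an $\mathfrak{sl}_2$-triple.

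We now restore the equality $\sigma e=f$. The real span $\mathfrak u$ of $\ii h$, $e-f$ and $\ii(e+f)$ is isomorphic to $\mathfrak{su}(2)$, and is stable under $\theta$ and $\tau$. So $\exp(\ad\mathfrak u)$, $\theta$ and $\tau$ generate a compact group of automorphisms of the real Lie algebra $\g_\C$. This group commutes with a Cartan involution $\kappa'$ of $\g_\C$. Then $\kappa'$ is antilinear and fixes $\mathfrak u$ pointwise, whence $\kappa'e=-f$.

The map $\kappa=\theta\sigma$ is another Cartan involution of $\g_\C$ that commutes with $\theta$ and $\tau$. The product $\kappa\kappa'$ is diagonalizable with positive eigenvalues. Write its logarithm as $\ad Y$, $Y\in\g_\C$, and put $w=\exp(\frac12\ad Y)$. Then $w\kappa'w^{-1}=\kappa$. Since $\ad Y$ commutes with $\theta$ and $\tau$, the element $w$ lies in $K_\C$ and commutes with $\tau$.

Replace $(h,e,f)$ by its image under $w$. Then \eqref{tau} still holds, and $\kappa e=-f$, that is, $\sigma e=f$. By the Kostant--Sekiguchi correspondence, $E'=\frac12(e+f-\ii h)$ lies in the given orbit. Since $C=\tau\sigma$, we have $Ce=-f$, $Cf=-e$ and $Ch=-h$. Hence $CE'=-E'$.
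\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}]
Let $\g$ be reductive again, and let $X=X_s+X_n$ be the Jordan decomposition of $X\in\g$. The centralizer $\m$ of $X_s$ is reductive, and $X_n$ is a nilpotent element of $[\m,\m]$. A fundamental Cartan subalgebra $\h$ of $\m$ is a Cartan subalgebra of $\g$ containing $X_s$. By Lemma \ref{cartan}, some fundamental Chevalley involution $C'$ of $\g$ equals $-1$ on $\h$. It negates $X_s$, so it restricts to a fundamental Chevalley involution of $\m$.

By Lemma \ref{nil} for $[\m,\m]$, there is an element $u$ of the group generated by $\exp(\ad\m)$ such that $C'(uX_n)=-uX_n$. As $u$ fixes $X_s$, we get $C'(uX)=-uX$. Since $C'$ is $\Int(\g)$-conjugate to $C$, the theorem follows.
\end{proof}

\section{General elements}

Let $\rho$ be as in the Introduction; its centralizer in $\fk$ is $\ft$. Let $\fl$ and $L$ be its centralizers in $\g$ and $G$, and let $\fc$ be the center of $\fl$.

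\begin{lemma}\label{levi}
We have $\fl=\fc\oplus\s_1\oplus\dots\oplus\s_r$, with $\theta$-stable ideals $\s_i\cong\mathfrak{sl}_2(\R)$. The involution $C$ preserves each $\s_i$, and negates a unique line $\fa_i\subset\s_i\cap\p$. The group $L$ preserves each $\s_i$ and acts trivially on $\fc$.
\end{lemma}
\begin{proof}
The algebra $\fl$ is $\theta$-stable, and $\fl\cap\fk=\ft$. So each simple ideal of $\fl$ has an abelian maximal compact subalgebra, and is therefore isomorphic to $\mathfrak{sl}_2(\R)$. Since $C\rho=-\rho$, the involution $C$ preserves $\fl$. It negates $\s_i\cap\fk\subset\ft$, so it preserves $\s_i$, and Lemma \ref{sl2} applies. Finally, the centralizer of $\rho$ in $\Int(\g_\C)$ is connected. As $G$ is of inner type, $L$ acts on $\fl$ through $\Int(\fl_\C)$.
\end{proof}

Put $\ft_i=\s_i\cap\fk$. Identify $\s_i$ with $\mathfrak{sl}_2(\R)$ so that $\ft_i=\mathfrak{so}(2)$ and $\fa_i$ is the diagonal subalgebra. For $x\in L$, let $x_i\in\PGL_2(\R)$ be its action on $\s_i$. For $I\subset\{1,\dots,r\}$, put
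\[
\h_I=\fc\oplus\bigoplus_{i\in I}\fa_i\oplus\bigoplus_{i\notin I}\ft_i .
\]
This is a $\theta$-stable Cartan subalgebra of $\g$ on which $C=-1$. For $I=\varnothing$ it is the subalgebra of Lemma \ref{adams}, and for $I=\{1,\dots,r\}$ it is $\fd$.

Let $H_I$ be the centralizer of $\h_I$ in $G$. Since $\rho\in\fc$, it consists of those $x\in L$ for which $x_i$ is diagonal when $i\in I$, and is a rotation when $i\notin I$. For $x\in D$ we have $I(x)=\{i:\det x_i<0\}$. Identifying subsets with their characteristic functions, we regard $I(\cdot)$ as a homomorphism $D\to\F_2^r$. Put
\[
D_I=\{x\in D: I(x)\subset I\}.
\]

\begin{lemma}\label{adjust}
\begin{itemize}
\item[(a)] If $x\in D_I$, then $x\exp Y\in H_I$ for some $Y\in\fd$.
\item[(b)] If $x\in H_I$, then $x\exp Y\in D_I$ for some $Y\in\h_I$.
\item[(c)] The group $\exp\h_I$ is central in $H_I$; in particular, $\exp\fd$ is central in $D$. The group $\Ad(D)\subset\GL(\g)$ is abelian, and $C\,\Ad_x\,C=\Ad_x^{-1}$ on $\g$ for $x\in D$.
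\end{itemize}
\end{lemma}
\begin{proof}
In (a) choose $Y\in\bigoplus_{i\notin I}\fa_i$, and in (b) choose $Y\in\bigoplus_{i\notin I}\ft_i$, so that $(x\exp Y)_i=1$ for all $i\notin I$. The first assertion of (c) is clear. The others hold because $\Ad(D)$ lies in the maximal torus of $\Int(\g_\C)$ with Lie algebra $\ad\fd_\C$, and conjugation by $C$ inverts this torus.
\end{proof}

Let $S_i$ be the analytic subgroup of $G$ with Lie algebra $\s_i$, and let $Z_i$ be its center.

\begin{lemma}\label{identity}
The involution $C$ lifts to an involution $C^\circ$ of $G^\circ$. We have
\[
D\cap G^\circ=(\exp\fd)\,Z_1\cdots Z_r ,
\]
and an element $y\in D$ centralizes $Z_i$ whenever $i\notin I(y)$. The group $D\cap G^\circ$ is a central subgroup of $D_\varnothing$, and $C^\circ$ inverts it.
\end{lemma}
\begin{proof}
The center of a connected semisimple Lie group lies in the analytic subgroup corresponding to a maximal compact subalgebra \cite[Theorem 6.31]{Kn}. Every element of that subgroup is conjugate to the exponential of an element of a given Cartan subalgebra of it. It follows that $Z_i\subset\exp\ft_i$, and that the center of any connected Lie group with Lie algebra $\g$ lies in $\exp\h_\varnothing$. In particular, the lift of $C$ to the universal cover of $G^\circ$ inverts the center, and so descends to $G^\circ$.

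The centralizer of $\rho$ in $\Int(\g)$ is connected, by the Cartan decomposition and the connectedness of centralizers of tori in compact connected groups. The kernel of $G^\circ\to\Int(\g)$ lies in $\exp\h_\varnothing\subset L^\circ$. Hence
\[
L\cap G^\circ=L^\circ=(\exp\fc)\,S_1\cdots S_r .
\]
The elements of $S_i$ that act diagonally on $\s_i$ form the group $(\exp\fa_i)Z_i$. This gives the formula for $D\cap G^\circ$. If $i\notin I(y)$, then $y$ acts on $S_i$ by an inner automorphism, and so centralizes $Z_i$. The last assertion follows, since $C^\circ$ inverts $\exp\fd$ and each $\exp\ft_i$.
\end{proof}

\begin{lemma}\label{normal}
Every element of $G$ is $G^\circ$-conjugate to an element $\gamma\exp X$ with the following properties:
\begin{itemize}
\item $\gamma=x\exp Y$, where $x\in D\cap H_I$, $I=I(x)$ and $Y\in\h_I$;
\item $X$ lies in the fixed algebra $\m$ of $\Ad_\gamma$;
\item $\m$ is reductive, and $\h_I$ is a fundamental Cartan subalgebra of $\m$.
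\end{itemize}
In particular, $G=G^\circ D$.
\end{lemma}
\begin{proof}
Let $g\in G$. The real Jordan decomposition in the adjoint group gives $\Ad_g=\epsilon\exp(\ad X)$, where $\epsilon$ is elliptic, $X\in[\g,\g]$ and $\epsilon X=X$. Put $\gamma=g\exp(-X)$, so that $\Ad_\gamma=\epsilon$.

As $\epsilon$ generates a relatively compact group, it commutes with a Cartan involution. After conjugating $g$ by $G^\circ$, we may assume that it commutes with $\theta$. Then $\epsilon$ stabilizes a Borel subalgebra of $\fk_\C$ \cite[Theorem 7.2]{St}. After conjugation by $\exp\fk$, this is the Borel subalgebra defined by $\ft$ and the chosen positive system. Its intersection with $\fk$ is $\ft$. So $\epsilon$ preserves $\ft$ and the positive system, and hence fixes $\rho$.

Thus $\gamma\in L$, and each $\gamma_i$ is the class of an element of $\mathrm O(2)$. Let $I$ be the set of $i$ for which this element is a reflection. Conjugating by the groups $\exp\ft_i$, we make $\gamma_i$ diagonal for all $i\in I$. Now $\gamma\in H_I$, and Lemma \ref{adjust}(b) gives $\gamma=x\exp Y$ as required.

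The algebra $\m$ is $\theta$-stable and contains $\h_I$. Since $\epsilon$ negates $\ft_i$ for $i\in I$, the centralizer of $\rho$ in $\m\cap\fk$ is $\m\cap\ft=\h_I\cap\fk$. This subalgebra contains $\rho$, so it is maximal abelian in $\m\cap\fk$. Hence $\h_I$ is fundamental in $\m$.
\end{proof}

\begin{lemma}\label{extend}
An automorphism $\psi$ of $D$ that satisfies \eqref{star} extends uniquely to an automorphism $\varphi$ of $G$ with differential $C$. If $\psi^2=1$, then $\varphi^2=1$.
\end{lemma}
\begin{proof}
By \eqref{star} and Lemma \ref{identity}, both $\psi$ and $C^\circ$ invert $D\cap G^\circ$. So
\[
\varphi(ux)=C^\circ(u)\psi(x),\qquad u\in G^\circ,\ x\in D,
\]
is a well-defined map on $G=G^\circ D$, and it is the only possible extension. By \eqref{star} and Lemma \ref{adjust}(c), we have $\Ad_{\psi(x)}=\Ad_x^{-1}=C\,\Ad_x\,C$ on $\g$. Hence $C^\circ(xux^{-1})=\psi(x)C^\circ(u)\psi(x)^{-1}$, and $\varphi$ is a homomorphism. It induces automorphisms of $G^\circ$ and of $G/G^\circ=D/(D\cap G^\circ)$, so it is an automorphism. The last assertion is clear.
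\end{proof}

\begin{lemma}\label{suff}
Let $\psi$ and $\varphi$ be as in Lemma \ref{extend}. For every $g\in G$, there is an element $y\in D$ such that $\Ad_y^{-1}\circ\varphi$ inverts a $G^\circ$-conjugate of $g$. If $\psi$ inverts $D$, one may take $y=1$.
\end{lemma}
\begin{proof}
We may assume that $g=\gamma\exp X$ is as in Lemma \ref{normal}. Choose $y\in D_I$ with $\varphi(x)=yx^{-1}y^{-1}$, taking $y=1$ if $\psi$ inverts $D$. By Lemma \ref{adjust}(a) and (c), we may assume that $y\in H_I$. Then $\varphi_1=\Ad_y^{-1}\circ\varphi$ inverts $x$, and its differential equals $-1$ on $\h_I$. Thus $\varphi_1(\gamma)=\gamma^{-1}$. Consequently $d\varphi_1$ preserves $\m$, and restricts to a fundamental Chevalley involution of $\m$.

By Theorem \ref{lie} for $\m$, there is an element $u$ of the analytic subgroup with Lie algebra $\m$ such that $d\varphi_1$ negates $X'=\Ad_uX$. Both $u$ and $\exp X'$ commute with $\gamma$. Therefore $ugu^{-1}=\gamma\exp X'$, and $\varphi_1$ inverts this element.
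\end{proof}

\begin{lemma}\label{baire}
Let $\varphi$ be an automorphism of $G$ that takes each regular semisimple element to a conjugate of its inverse. For every $I$ and every $x\in H_I$, there is an element $y\in G$ such that $\Ad_y^{-1}\circ\varphi$ inverts $x$ and has differential $-1$ on $\h_I$.
\end{lemma}
\begin{proof}
For $Y$ in a dense open subset of $\h_I$, the element $x\exp Y$ is regular semisimple, with centralizer $\h_I$ in $\g$. For each such $Y$ there is an element $y\in G$ with
\begin{equation}\label{eqY}
\varphi(x\exp Y)=y\,(x\exp Y)^{-1}y^{-1}.
\end{equation}
Comparing centralizers, we see that $\Ad_y\h_I=d\varphi(\h_I)$. So all these $y$ lie in one coset of the normalizer of $\h_I$, which is a countable union of cosets of $\exp\h_I$. The right side of \eqref{eqY} depends only on the coset $y\exp\h_I$. By Baire's theorem, a single $y$ satisfies \eqref{eqY} for all $Y$ in a nonempty open set. By analyticity it does so for all $Y\in\h_I$. Taking $Y=0$, and then differentiating in $Y$, we obtain the two assertions.
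\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from Lemmas \ref{extend} and \ref{suff}. Let $\varphi$ be as in (b). By Lemma \ref{baire} with $I=\varnothing$ and $x=1$, and by Lemma \ref{adams}(c), we may compose $\varphi$ with an inner automorphism so that $d\varphi=C$. Then $\varphi$ preserves $D$ and inverts $\exp\fd$. It remains to verify \eqref{star} for $\varphi|_D$.

Let $x\in D$ and $I=I(x)$. Multiplying $x$ by an element of $\exp\fd$ does not affect the assertion, so we may assume that $x\in H_I$. Let $y$ be as in Lemma \ref{baire}. Both $C$ and $\Ad_y^{-1}C$ equal $-1$ on $\h_I$, so $y\in H_I$. By Lemma \ref{adjust}(b), we can multiply $y$ on the right by an element of $\exp\h_I$ so that $y\in D_I$. As that element commutes with $x$, we still have $\varphi(x)=yx^{-1}y^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{strong}]
If $D$ is abelian, apply Lemmas \ref{extend} and \ref{suff} to $\psi(x)=x^{-1}$. If $G$ is connected, then $D$ is abelian by Lemma \ref{identity}. If $G=\G(\R)$, then $D$ is the group of real points of the maximal torus with Lie algebra $\fd$. An algebraic involution with differential $C$ inverts this torus, so it coincides with $\varphi$.
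\end{proof}

\section{Covering groups}

Let $G$ be a cover of $\G(\R)$ with kernel $A$. The subgroup $A\exp\fd$ is central in $D$, the map $I(\cdot)$ is trivial on it, and $P=D/(A\exp\fd)$. Since $P$ has exponent at most $2$, the pairing $b$ takes values in the $2$-torsion subgroup $A[2]$. We also regard functions on $P$ as functions on $D$. Write $P_I$ for the image of $D_I$ in $P$.

\begin{proof}[Proof of Theorem \ref{cover}]
Write a map $\psi:D\to D$ in the form $\psi(x)=x^{-1}q(x)$. Since $yx^{-1}y^{-1}=x^{-1}b(x,y)$, condition \eqref{star} says that $q(x)\in b(x,P_{I(x)})$ for all $x$. Given this, $\psi$ is a homomorphism if and only if $q(xx')=q(x)q(x')b(x,x')$. These two conditions force $q$ to be trivial on $A\exp\fd$, and hence to factor through $P$.

Conversely, let $q$ satisfy \eqref{quad}. Then $\psi$ is a homomorphism that inverts $A$. As $x$ and $\psi(x)$ have the same image in $P$, we have $\psi(\psi(x))=\psi(x)^{-1}q(x)=x$. So the criterion follows from Theorem \ref{main}, and the extension $\varphi$ of $\psi$ is an involution.

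For $y\in D$, the element $\varphi(y)y=q(y)$ is central in $G$, so $\Ad_y^{-1}\circ\varphi$ is an involution. Its conjugates by inner automorphisms have the form $\Ad_h\circ\varphi$. The last assertion now follows from Lemma \ref{suff}.
\end{proof}

We turn to Theorem \ref{class}. From here on, we write $P$, $A[2]$ and component groups additively, as vector spaces over $\F_2$. A map $q$ with $q(x+x')=q(x)+q(x')+b(x,x')$ is called a \emph{refinement} of $b$.

\begin{lemma}\label{support}
The map $I(\cdot)$ identifies $J$ with the subspace $I(P)$ of $\F_2^r$. Condition \eqref{J} holds if and only if this subspace is spanned by two vectors, possibly zero, with disjoint supports.
\end{lemma}
\begin{proof}
Apply Section 4 to the group of real points of the adjoint group. By Lemmas \ref{identity} and \ref{normal}, the map $I(\cdot)$ descends to its component group. There it is injective, by Lemmas \ref{adjust}(a) and \ref{adams}(c). This proves the first assertion. The construction is compatible with the decomposition into simple factors. For the second assertion it therefore suffices to show that two nontrivial elements of one group $\pi_0(\G_j(\R))$ never have disjoint supports.

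The group $\pi_0(\G_j(\R))$ has order at most $2$, unless the Lie algebra is $\mathfrak{so}(2n,2n)$ with $n\geq2$, in which case it has order $4$ (see the tables in \cite{AT}). In that case choose coordinates $u_1,\dots,u_n,v_1,\dots,v_n$ on $\ft$, so that the compact roots are $\pm u_k\pm u_l$ and $\pm v_k\pm v_l$ ($k\neq l$), and the noncompact roots are $\pm u_k\pm v_l$. Then $\rho$ is proportional to $(n-1,\dots,1,0;\,n-1,\dots,1,0)$. So the ideals $\s_i$ correspond to the roots
\[
\beta_k=u_k-v_k\quad(k<n),\qquad \beta_\pm=u_n\pm v_n .
\]
Each component has a representative $x\in D$ with every $x_i$ equal to $1$ or to the class of $\mathrm{diag}(1,-1)$. It acts on $\ft$ as the product of the reflections in the roots indexed by $I(x)$, and it preserves the set of compact roots. Hence it interchanges the lines of $u_k$ and $v_k$ either for all $k\leq n$ or for none. The only nonempty possibilities for $I(x)$ are therefore
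\[
\{\beta_+,\beta_-\},\qquad\{\beta_1,\dots,\beta_{n-1},\beta_+\},\qquad\{\beta_1,\dots,\beta_{n-1},\beta_-\}.
\]
Any two of these sets meet.
\end{proof}

\begin{lemma}\label{cyc}
If \eqref{J} holds and $A$ is cyclic, then there is a map $q$ satisfying \eqref{quad}.
\end{lemma}
\begin{proof}
If $A[2]$ is trivial, take $q=0$. Otherwise identify $A[2]$ with $\F_2$. The second condition in \eqref{quad} then says that $q(x)=0$ whenever $b(x,P_{I(x)})=0$.

By Lemma \ref{support}, every $I(x)$ is one of the sets $I_0=\varnothing$, $I_1$, $I_2$ and $I_3=I_1\cup I_2$, where $I_1$ and $I_2$ are disjoint. Let $R_j$ be the radical of $b$ on $P_{I_j}$. It suffices to find a refinement of $b$ that vanishes on every $R_j$.

Let $q_0$ be any refinement with values in $\F_2$. It is linear on each $R_j$. Suppose that $y_j\in R_j$ and $y_0+y_1+y_2+y_3=0$. We have $b(y_j,y_k)=0$ whenever $I_j\subset I_k$. Therefore
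\[
\sum_j q_0(y_j)=\sum_{j<k}b(y_j,y_k)=b(y_1,y_2)=b(y_1,y_0+y_1+y_2+y_3)=0 .
\]
Hence there is a linear form $\lambda$ on $P$ that agrees with $q_0$ on every $R_j$. Take $q=q_0+\lambda$.
\end{proof}

The counterexamples are constructed as follows. Let $U$ be a quotient of $\pi_0(\G(\R))$, let $A$ be a finite $\F_2$-vector space, and let $\beta:U\times U\to A$ be alternating and bilinear. Choose a bilinear map $f$ with $f(u,u')+f(u',u)=\beta(u,u')$. It is a $2$-cocycle, and its pullback defines a cover $G_\beta$ of $\G(\R)$. The pairing $b$ of this cover is the pullback of $\beta$ under the surjection $P\to U$.

\begin{lemma}\label{double}
If every double cover of $\G(\R)$ has a dualizing automorphism, then \eqref{J} holds.
\end{lemma}
\begin{proof}
Regard the elements of $J$ as subsets of $\{1,\dots,r\}$. Let $\beta$ be an alternating $\F_2$-valued form on $J$. Call $u\in J$ \emph{good} if $\beta(u,u')=0$ for all $u'\in J$ with $u'\subset u$. Apply Theorem \ref{cover} to $G_\beta$, and compose $q$ with a linear section of $P\to J$. We obtain a refinement of $\beta$ that vanishes on the good elements. Consequently
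\begin{equation}\label{rel}
\sum_{i<j}\beta(u_i,u_j)=0\qquad\text{if $u_1,\dots,u_k$ are good and }u_1+\dots+u_k=0 .
\end{equation}

Call a nonzero element of $J$ \emph{minimal} if it properly contains no nonzero element of $J$. Minimal elements are good for every $\beta$. By induction on cardinality, every element of $J$ is a disjoint union of minimal elements.

Suppose that the minimal elements are linearly dependent. Take a shortest relation $u_1+\dots+u_k=0$ among distinct minimal elements. Then $k\geq3$, and $u_1,\dots,u_{k-1}$ are independent. Choose $\beta$ with $\beta(u_1,u_2)=1$ and with $\beta(u_i,u_j)=0$ for all other pairs $i<j<k$. As $\sum_{i<k}\beta(u_i,u_k)=\beta(u_k,u_k)=0$, the sum in \eqref{rel} equals $1$, a contradiction.

So the minimal elements form a basis $e_1,\dots,e_d$ of $J$. For $i\neq j$, the element $e_i+e_j$ is a disjoint union of minimal elements, and these can only be $e_i$ and $e_j$. Thus the $e_i$ are pairwise disjoint.

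Suppose that $d\geq3$, and take $\beta(e_i,e_j)=1$ for all $i\neq j$. The element $u=e_1+e_2+e_3$ is good, since the elements of $J$ contained in it are spanned by $e_1,e_2,e_3$. For the relation $e_1+e_2+e_3+u=0$, the sum in \eqref{rel} equals $1$. Hence $d\leq2$, and Lemma \ref{support} gives \eqref{J}.
\end{proof}

The two examples in the Introduction arise from the two cases of this proof. For the split adjoint group of type $D_{2n}$, all three nonzero elements of $J$ are minimal. For $\GL_2(\R)^3$ we have $d=3$, and the given cocycle has $\beta(e_i,e_j)=1$ for all $i\neq j$.

\begin{lemma}\label{eight}
If $\G(\R)$ has more than four components, then it has a cover of degree $8$ with no dualizing automorphism.
\end{lemma}
\begin{proof}
The group $\pi_0(\G(\R))$ is a quotient of $P$, so it has a quotient $U\cong\F_2^3$. Take $A=\bigwedge^2U$ and $\beta(u,u')=u\wedge u'$. Suppose that $G_\beta$ has a dualizing automorphism. Theorem \ref{cover} and a linear section of $P\to U$ give a refinement $q:U\to A$ of $\beta$ with $q(u)\in u\wedge U$. Thus $u\wedge q(u)=0$ for all $u$. In a basis $e_1,e_2,e_3$ of $U$,
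\[
q\Bigl(\sum_i t_ie_i\Bigr)=\sum_i t_i\,q(e_i)+\sum_{i<j}t_it_j\,e_i\wedge e_j .
\]
Summation over $\F_2^3$ kills every monomial in which one of $t_1,t_2,t_3$ is absent. Therefore
\[
\sum_{u\in U}u\wedge q(u)=3\,e_1\wedge e_2\wedge e_3\neq0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{four}
If \eqref{J} holds and $\G(\R)$ has at most four components, then for every cover there is a map $q$ satisfying \eqref{quad}.
\end{lemma}
\begin{proof}
Let $N_i$ be the image of $Z_i$ in $P$, and put $N=\sum_iN_i$. By Lemmas \ref{identity} and \ref{normal}, we have $P/N=\pi_0(\G(\R))$, $N\subset P_\varnothing$ and $b(N,N)=0$. Moreover $b(y,N_i)=0$ whenever $i\notin I(y)$.

Suppose first that $\dim P/N=2$. Choose $x_1,x_2\in P$ that map to a basis of $P/N$, with $I(x_1)$ and $I(x_2)$ disjoint. If $P/N\to J$ is injective, this is possible by Lemma \ref{support}. Otherwise take $x_2$ with $I(x_2)=\varnothing$. For $n\in N$ and $t_1,t_2\in\F_2$, put
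\[
q(n+t_1x_1+t_2x_2)=b(n,t_1x_1+t_2x_2)+t_1t_2\,b(x_1,x_2).
\]
This is a refinement of $b$. Let $x=n+t_1x_1+t_2x_2$. If $t_1t_2=0$, then $q(x)=b(x,n)$, as required.

Now let $t_1=t_2=1$. Write $n=n_1+n_2$, with $n_1\in\sum_{i\notin I(x_2)}N_i$ and $n_2\in\sum_{i\in I(x_2)}N_i$. Then $b(x_2,n_1)=b(x_1,n_2)=0$, and so
\[
b(x,\,n+x_2+n_2)=b(n,x_1+x_2)+b(n,x_2)+b(x_1,x_2)+b(x_2,n_2)=q(x).
\]
Since $I(n+x_2+n_2)=I(x_2)\subset I(x)$, condition \eqref{quad} holds. If $\dim P/N<2$, use the same formula for $q$ without the missing basis vectors; only the case $t_1t_2=0$ occurs.
\end{proof}

By Theorem \ref{cover}, Lemmas \ref{cyc} and \ref{double} give part (a) of Theorem \ref{class}, and Lemmas \ref{double}, \ref{eight} and \ref{four} give part (b).

\end{document}
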